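# Work and heat fluctuations in interacting two-state systems: exact trajectory thermodynamics at any size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exact work distributions are known for a single driven two-state system, while interacting ensembles have been treated by saddle-point methods or by simulation. We solve a family of $N$ two-state systems with mean-field interactions and arbitrary local fields, driven by a field that grows at a constant rate. For a ramp that starts from saturation, the generating function of the work is a Gauss hypergeometric function of matrix argument. For a complete reversal of the magnetization it becomes a product of $2N$ Gamma functions. The product holds for every size, coupling and ramping speed, and it does not depend on the local fields. We prove that this independence characterizes the family among mean-field rates of Glauber form. The solution gives in closed form the trajectory entropy and trajectory temperatures that Ritort computed numerically for identical independent systems, and extends them to interacting and disordered ones. We also obtain the exact tails and the finite-size prefactor. For a ramp through a photon condensation transition, the heat per particle is not self-averaging and follows a Gumbel law.

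## 1. Introduction

The work $W$ needed to drive a small system changes from one repetition of an experiment to the next. If the system starts in equilibrium with a bath at temperature $T=1/k_B\beta$, the dissipated work $W_{\rm dis}=W-\Delta F$ obeys the relations of Jarzynski [1] and Crooks [2],

$$\overline{e^{-\beta W_{\rm dis}}}=1,\qquad P_F(W)=e^{\beta W_{\rm dis}}P_R(-W).\tag{1}$$

The bar is an average over trajectories, and $F,R$ label the forward and reversed protocols. These relations constrain the work distribution but do not give its shape. The shape matters, because the tails decide how many measurements are needed to recover $\Delta F$.

Ritort [3] studied this question for $N$ identical, independent two-state systems in a ramped field. He wrote the distribution as $\exp(Ns)$, reduced the *trajectory entropy* $s$ to saddle-point equations, and solved them numerically. The slope of $s$ defines an inverse *trajectory temperature*. For a ramp that reverses a saturated magnetization, he found a Gaussian centre and two exponential tails, whose slopes he read off the numerical curves. Interactions and disorder were not included, and the finite-$N$ distribution was left in the form of an unsolved integral equation.

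Later work went in two directions. A single two-level system has been solved exactly for linear ramps [4,5] and piecewise constant protocols [6]; see [7] for a review. For interacting spins, Imparato and Peliti [8,9] extended the saddle-point method to mean-field models and found, numerically, a phase transition in the space of paths. They noted that they could exhibit exponential regions of the distribution only with interactions. Ising chains in a time-dependent field have been simulated [10], and exact heat statistics are known for a chain between two thermostats at fixed parameters [11]. We know of no closed expression for the work distribution of interacting spins under a ramp of finite speed.

Here we obtain one. We let the attempt frequencies of a spin depend linearly on the number $k$ of other spins that point up, and we give each spin its own local field. Let $u_k$ and $v_k$ be the attempt frequencies for flipping up and down, in units set by the ramping speed. Our main result is that, for a complete reversal,

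$$\overline{e^{\lambda\beta W_{\rm dis}}}=\prod_{k=0}^{N-1}\Bigl(\frac{u_k}{v_k}\Bigr)^{\lambda}\,\frac{\Gamma(u_k-\lambda)\,\Gamma(1+v_k+\lambda)}{\Gamma(u_k)\,\Gamma(1+v_k)},\tag{2}$$

whatever the local fields are. No large-$N$ or slow-driving approximation is made.

The method comes from integrable Landau–Zener models. There, commuting Gaudin Hamiltonians and the Knizhnik–Zamolodchikov equations [12] allow one to pull level crossings apart without changing the outcome of a sweep. This idea is due to Sinitsyn, Yuzbashyan, Chernyak, Patra and Sun [13], who applied it to the driven Tavis–Cummings model of [14]; see also [15]. We show that the same structure occurs in a Markov process with detailed balance, and that it survives the insertion of a counting field for the work. The algebra is verified directly below.

Section 2 defines the model and constructs the commuting operators. Section 3 derives the solution and its converse. Section 4 develops the trajectory thermodynamics, Sec. 5 treats the tails, and Sec. 6 the finite-size effects. Section 7 applies the results to a photon condensate, and Sec. 8 concludes.

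## 2. Ensemble of interacting two-state systems

Consider $N$ spins $\sigma_j=\pm1$ of moment $\mu$. Put $n_j=(1+\sigma_j)/2$ and $n=\sum_jn_j$. The energy is

$$E=-\mu\sum_j(H-H_j)\sigma_j+V(n),\tag{3}$$

where the local fields $H_j$ are arbitrary. The external field increases at a constant speed $\dot H=r$. We use the variables

$$x=2\beta\mu H,\quad x_j=2\beta\mu H_j,\quad y_j=e^{x-x_j},\quad f_j=\frac{y_j}{1+y_j},\quad \bar f_j=1-f_j .$$

When $k$ of the other spins are up, spin $j$ flips up at rate $(\alpha_++Jk)f_j$ and down at rate $(\alpha_-+Jk)\bar f_j$. We take $x$ as the time variable. The rates then become $u_kf_j$ and $v_k\bar f_j$, with

$$u_k=a+\epsilon k,\qquad v_k=b+\epsilon k,\qquad (a,b,\epsilon)=\frac{(\alpha_+,\alpha_-,J)}{2\beta\mu r}.\tag{4}$$

We require only that $u_k,v_k>0$ for $0\le k\le N-1$. Their minima are denoted by $u_*,v_*$ and their maxima by $u^*,v^*$.

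Detailed balance fixes the interaction through $\beta[V(k+1)-V(k)]=-\log(u_k/v_k)$. The equilibrium distribution is

$$\pi=\frac1{\Xi(x)}\prod_jy_j^{n_j}\prod_{k<n}\frac{u_k}{v_k},\tag{5}$$

where $\Xi$ normalizes it. Equilibrium averages are written $\langle\cdots\rangle_x$.

The model solved numerically in [3] has $J=0$, $\alpha_+=\alpha_-$ and $H_j=0$. If $\alpha_+=\alpha_-$ and $J>0$, the interaction is purely kinetic, as in a fully connected facilitated model [16]. The interaction is ferromagnetic if $J(\alpha_--\alpha_+)>0$, and antiferromagnetic for the opposite sign.

A ramp starts in equilibrium at $x'$ and ends at $x''$. The work is $W=-\mu\int\sum_j\sigma_j\,dH$, so the dimensionless dissipated work is

$$D=\beta W_{\rm dis}=\log\frac{\Xi(x'')}{\Xi(x')}-Y,\qquad Y=\int_{x'}^{x''}n\,dx.\tag{6}$$

We want $G(\lambda)=\overline{e^{\lambda D}}$, or equivalently $Z=\overline{e^{-\lambda Y}}$.

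Functions of the configuration will be column vectors, and distributions row vectors. The symbols $n_j,n$ also denote multiplication operators. Let $L_j$ be the Markov generator of the flips of spin $j$, and define

$$\mathcal L=\sum_jL_j-\lambda n,\qquad \partial_{x''}U(x',x'')=U(x',x'')\mathcal L(x''),\qquad U(x',x')=1.$$

The Feynman–Kac formula gives $Z=\pi(x')U\mathbf 1$. For ${\rm Re}\,\lambda\ge0$, $U$ does not increase the $\ell^1$ norm of a row vector.

### 2.1 Commuting operators

Assume for now that the local fields are distinct. For $j\ne l$, let $\Omega_{jl}$ be the generator that takes $(n_j,n_l)$ from $10$ to $01$ at rate $\rho$, and back at rate $\rho'$, where

$$\rho=\frac{\epsilon\bar f_jf_l}{f_j-f_l}=\frac{\epsilon y_l}{y_j-y_l},\qquad \rho'=\frac{\epsilon f_j\bar f_l}{f_j-f_l}=\frac{\epsilon y_j}{y_j-y_l}.\tag{7}$$

These coefficients do not depend on $x$ or on the other spins. They may be negative, since $\Omega_{jl}$ is only an algebraic device. The solution rests on the identity

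$$[L_j,L_l]+[L_j+L_l,\Omega_{jl}]=0,\tag{8}$$

which is a form of the classical Yang–Baxter equation.

To prove it, freeze the other spins, $k$ of which are up. Write $u=u_k$, $v=v_k$, $u'=u+\epsilon$ and $v'=v+\epsilon$. For a function $F=(F_{00},F_{10},F_{01},F_{11})$ put

$$A=F_{10}-F_{00},\quad B=F_{01}-F_{00},\quad A'=F_{11}-F_{01},\quad B'=F_{11}-F_{10},$$

and $\delta=A-B=A'-B'$. The three operators act as

$$\begin{aligned}L_jF&=(uf_jA,\ -v\bar f_jA,\ u'f_jA',\ -v'\bar f_jA'),\\ L_lF&=(uf_lB,\ u'f_lB',\ -v\bar f_lB,\ -v'\bar f_lB'),\\ \Omega_{jl}F&=(0,\ -\rho\delta,\ \rho'\delta,\ 0).\end{aligned}$$

Composing them gives the following components.

| State | $[L_j,L_l]F$ | $[L_j+L_l,\Omega_{jl}]F$ |
|---|---|---|
| $00$ | $-\epsilon uf_jf_l\,\delta$ | $u(f_l\rho'-f_j\rho)\,\delta$ |
| $10$ | $\epsilon\bar f_jf_l(u'A'-vB)$ | $-\rho(f_j-f_l)(u'A'-vB)$ |
| $01$ | $\epsilon f_j\bar f_l(vA-u'B')$ | $-\rho'(f_j-f_l)(vA-u'B')$ |
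| $11$ | $-\epsilon v'\bar f_j\bar f_l\,\delta$ | $v'(\bar f_j\rho'-\bar f_l\rho)\,\delta$ |

By (7), the two entries of each row cancel. This proves (8).

Now define

$$K_j=L_j-\lambda n_j-\sum_{l\neq j}\Omega_{jl}.\tag{9}$$

The exchange $\Omega_{jl}$ conserves $n_j+n_l$. It therefore commutes with $n$ and with every $L_i$ for $i\ne j,l$. The terms of $[K_j,\mathcal L]$ that contain $\lambda$ add up to $-\lambda[L_j,n_j]-\lambda[n_j,L_j]=0$, and the others cancel by (8). Moreover, $L_j$ depends on the fields only through $x-x_j$. Hence

$$[K_j,\mathcal L]=0,\qquad \partial_{x_j}\mathcal L=-\partial_xK_j.\tag{10}$$

### 2.2 Response to a local field

Duhamel's formula gives $\partial_{x_j}U=\int U(x',x)(\partial_{x_j}\mathcal L)U(x,x'')\,dx$. By (10), the integrand is minus the $x$-derivative of $U(x',x)K_j(x)U(x,x'')$. Therefore

$$\partial_{x_j}U=K_j(x')U-UK_j(x'').\tag{11}$$

Both $L_j$ and $\Omega_{jl}$ annihilate $\mathbf 1$. Both also annihilate $\pi$ by detailed balance, which for $\Omega_{jl}$ reads $y_j\rho=y_l\rho'$. Thus $K_j\mathbf 1=-\lambda n_j$ and $\pi K_j=-\lambda\pi n_j$.

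Put $\delta n_j(x)=n_j(x)-\langle n_j\rangle_x$. From (5) we have $\partial_{x_j}\pi=-\pi\,\delta n_j$ and $\partial_{x_j}\log\Xi=-\langle n_j\rangle$. Differentiating $G=[\Xi(x'')/\Xi(x')]^\lambda\,\pi U\mathbf 1$ then gives

$$\frac{\partial G}{\partial x_j}=\overline{\bigl[\lambda\,\delta n_j(x'')-(1+\lambda)\,\delta n_j(x')\bigr]e^{\lambda D}}.\tag{12}$$

This holds for every finite ramp, and by continuity also when local fields coincide. The response to a local field is thus fixed by the state of that spin at the two ends of the ramp.

## 3. Exact solution of the equations

### 3.1 From saturation to an arbitrary field

Let $x'\to-\infty$, so that all spins start down, and stop the ramp at any $x$. Take ${\rm Re}\,\lambda\ge0$. Let $e_0$ be the distribution concentrated on the initial state, and put $p=\lim e_0U(x',x)$. Then $Z=p\mathbf 1$ is a symmetric function of $y_1,\dots,y_N$.

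Since $e_0K_j(x')=O(e^{x'})$, Eq. (11) gives $\theta_jp=pK_j$, where $\theta_j=y_j\partial/\partial y_j$. Hence

$$\theta_jZ=-\lambda\,p\,n_j,\qquad \theta_j^2Z=-\lambda\,p\,K_jn_j.$$

Acting on the function $n_j$, and using $\rho'-\rho=\epsilon$, we find

$$L_jn_j=af_j-(af_j+b\bar f_j)n_j+\epsilon\sum_{l\ne j}n_l(f_j-n_j),\qquad \Omega_{jl}n_j=\rho'n_l-\rho n_j-\epsilon n_jn_l.$$

The products $n_jn_l$ cancel in $K_jn_j$, so the equations close:

$$\theta_j^2Z+(af_j+b\bar f_j+\lambda)\theta_jZ+a\lambda f_jZ=\epsilon\sum_{l\ne j}\Bigl[f_j\theta_lZ+\frac{y_l\theta_jZ-y_j\theta_lZ}{y_j-y_l}\Bigr].$$

Multiplying by $(1+y_j)/y_j$ and setting $t_j=-y_j$ turns this into

$$\begin{aligned}t_j(1-t_j)\partial_j^2Z&+\Bigl[c-\tfrac{N-1}{\nu}-\bigl(a+\lambda+1-\tfrac{N-1}{\nu}\bigr)t_j\Bigr]\partial_jZ-a\lambda Z\\&+\frac1\nu\sum_{l\ne j}\frac{t_j(1-t_j)\partial_jZ-t_l(1-t_l)\partial_lZ}{t_j-t_l}=0,\end{aligned}\tag{13}$$

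with $\partial_j=\partial/\partial t_j$, $c=1+b+\lambda$ and $\nu=-1/\epsilon$.

This is Muirhead's system [17]. Links between such systems and the Knizhnik–Zamolodchikov equations go back to Matsuo [18]. Kaneko and Yan [19] proved that, for $\nu>0$, the only symmetric solution of (13) that is analytic at the origin and equal to 1 there is

$${}_2F_1^{(\nu)}(a,\lambda;c;t)=\sum_\kappa\frac{[a]_\kappa[\lambda]_\kappa}{[c]_\kappa}\,\frac{C^{(\nu)}_\kappa(t)}{|\kappa|!},\qquad [a]_\kappa=\prod_i\Bigl(a-\frac{i-1}\nu\Bigr)_{\kappa_i}.$$

The sum runs over partitions with at most $N$ parts. The $C_\kappa^{(\nu)}$ are Jack polynomials, normalized so that those of degree $m$ add up to $(\sum_jt_j)^m$. The denominators must be nonzero, which holds here because $c-(i-1)/\nu=1+v_{i-1}+\lambda$.

It remains to check analyticity. Expand $\mathcal L=\sum_{m\ge0}\mathcal L_m$ in homogeneous polynomials of $y$. Then $\|\mathcal L_m\|\le C\max_j|y_j|^m$ for some constant $C$. Also $\|(m-\mathcal L_0)^{-1}\|\le1/m$, since $\mathcal L_0$ generates contractions. The recursion

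$$p_0=e_0,\qquad p_m(m-\mathcal L_0)=\sum_{i=1}^mp_{m-i}\mathcal L_i$$

therefore defines a series majorized by $(1-\max_j|y_j|)^{-C}$. Its sum solves $\partial_xp=p\mathcal L$ and tends to $e_0$ as $x\to-\infty$. It equals $p$ because $U$ is a contraction. We conclude that

$$G(\lambda)=\Xi(x)^\lambda\;{}_2F_1^{(-1/\epsilon)}(a,\lambda;\,1+b+\lambda;\,-y_1,\dots,-y_N).\tag{14}$$

The cited theorem gives (14) for $\epsilon<0$. The terms of each total degree in the two series are rational in the parameters. The identity therefore extends to $\epsilon\ge0$, with the series summed degree by degree and any apparent poles removable. Beyond $\max_jy_j<1$ it holds by analytic continuation in $y$. Through (1), it also determines the ramps that start at any field and end in saturation.

### 3.2 Complete reversal

We now prove (2) in five steps. Steps 1 and 3 hold for arbitrary positive $u_k,v_k$.

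**1. The limit of large amplitude.** Let $\Theta$ be the step function. For a ramp with $x'\le x_j$,

$${\rm Prob}\bigl[n_j(x)\ne\Theta(x-x_j)\bigr]\le Ce^{-\zeta|x-x_j|},\tag{15}$$

where $C$ and $\zeta>0$ depend only on $u_*,v_*,u^*,v^*$. For $x\le x_j$, this follows from $\langle n_j\rangle\le(u^*/v_*)y_j$ and $\partial_x\overline{n_j}\le u^*y_j$. For $x\ge x_j$, it follows by integrating

$$\partial_x(1-\overline{n_j})\le-\tfrac12u_*(1-\overline{n_j})+v^*/y_j,$$

with $\zeta=\min(u_*,1)/2$. The equilibrium probabilities obey a bound of the same form, by (5).

We construct all ramps on one probability space. Give each spin two Poisson processes of unit intensity in the half-plane $\{(x,h):h>0\}$, one for each direction of flip. A flip occurs at a point that lies below the current rate. Almost surely, only finitely many up-points lie below $u^*f_j$ for $x<x_j$, and only finitely many down-points lie below $v^*\bar f_j$ for $x>x_j$. The sweep from $-\infty$ to $+\infty$ is thus well defined, has finitely many flips, and ends with all spins up. Put

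$$X=\sum_j\int_{-\infty}^\infty[\Theta(x-x_j)-n_j(x)]\,dx.$$

This is the sum of $x-x_j$ over the up-flips, minus the same sum over the down-flips. An up-flip releases a heat $k_BT[x-x_j+\log(u_k/v_k)]$, so the total heat $Q$ delivered to the bath is given by

$$\beta Q=X+\sum_k\log(u_k/v_k).\tag{16}$$

Compare this sweep with the ramp from $-x_A$ to $x_A>\max_j|x_j|$. By (15) and the Poisson construction, the two have the same flips, except on an event of probability at most

$$C'N\exp\bigl[-\zeta(x_A-\max_j|x_j|)\bigr].\tag{17}$$

Outside that event, (6) gives $D=X+\log[\Xi(x_A)/\Xi(-x_A)]-Nx_A+\sum_jx_j$. By (5), this tends to (16) as $x_A\to\infty$. For a complete reversal we thus have $D=\beta Q$.

**2. Independence of the disorder.** Take $\lambda$ imaginary in (12), so that $|e^{\lambda D}|=1$. By (15), $\overline{|\delta n_j(\pm x_A)|}\to0$, uniformly on bounded sets of local fields. The gradient of $G$ with respect to the local fields therefore tends to zero. The limiting characteristic function, and hence the law of $X$, does not depend on them.

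**3. Separation of the spins.** Divide the spins into ordered groups, and give the $i$-th group the local field $2i\Lambda$. Let $m_i$ be the number of spins in the earlier groups. Using the same Poisson points, construct a second system in which the groups are independent. In it, group $i$ has rates $u_{m_i+k}$ and $v_{m_i+k}$, where $k$ counts only its own members.

Consider the event on which the following hold for every $j$:

- No up-point lies below $u^*f_j$ before $x_j-\Lambda$.
- No down-point lies below $v^*\bar f_j$ after $x_j+\Lambda$.
- Spin $j$ of the second system is up at $x_j+\Lambda$.

Its complement has probability at most $N[(u^*+v^*)e^{-\Lambda}+Ce^{-\zeta\Lambda}]$. On this event, group $i$ can flip only in the window $|x-2i\Lambda|\le\Lambda$. By induction on $i$, both systems enter that window with all earlier groups up and all other spins down. They then have the same rates and the same flips throughout the window.

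As $\Lambda\to\infty$, the law of $X$ therefore tends to that of a sum of independent contributions, one from each group.

**4. One spin.** This problem was solved in [4,5] for general linear ramps. We need only a limit, which we rederive. For $N=1$ and rates $u,v$, Eq. (13) is Gauss's equation, and $Z={}_2F_1(u,\lambda;1+v+\lambda;-y)$. For imaginary $\lambda$, its standard large-$y$ asymptotics gives

$$\overline{e^{\lambda X}}=\lim_{y\to\infty}y^\lambda Z=\frac{\Gamma(u-\lambda)\,\Gamma(1+v+\lambda)}{\Gamma(u)\,\Gamma(1+v)}.\tag{18}$$

This is the characteristic function of $\log(\gamma_{1+v}/\gamma_u)$, where the $\gamma$'s are independent Gamma variables with the indicated shape parameters.

**5. The product.** By step 2 we may choose the local fields freely. Apply step 3 with one spin in each group, and then use (18) and (16). We obtain the equality in law

$$\beta W_{\rm dis}=\beta Q\overset{d}{=}\sum_{k=0}^{N-1}\log\frac{u_k\,\gamma_{1+v_k}}{v_k\,\gamma_{u_k}},\tag{19}$$

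with $2N$ independent Gamma variables. This proves (2) in the whole strip $-1-v_*<{\rm Re}\,\lambda<u_*$.

The terms in (19) are not the heats of individual spins, which are correlated. Only the total has this law. For $\epsilon>0$, Selberg's integral [20] gives a second description: $X$ has the law of $\sum_i\log[\tau_i/(1-\tau_i)]$, where the points $\tau_i\in(0,1)$ have the Jacobi random-matrix density

$$P(\tau)\propto\prod_i\tau_i^{\,b}(1-\tau_i)^{a-1}\prod_{i<l}|\tau_i-\tau_l|^{2\epsilon}.$$

### 3.3 Other mean-field interactions

Keep the rates $u_kf_j$ and $v_k\bar f_j$, but let $u_k,v_k$ be arbitrary positive numbers. We show that the law of $X$ is independent of the local fields at all ramping speeds only if (4) holds.

Assume this independence. A change of speed multiplies all rates by a factor $\eta$. Apply step 3 twice: once with single spins, and once with $M=2$ or $3$ consecutive spins kept in one group. The factors (18) never vanish and can be cancelled. So the group, with zero local fields, has the same law of $X$ as $M$ independent spins with the corresponding rates. Relabel these rates $k=0,\dots,M-1$.

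We expand $\overline{e^{-X/2}}$ for small $\eta$. Since

$$fe^{-x/2}=\bar fe^{x/2}=\frac1{2\cosh(x/2)},$$

whose integral is $\pi$, trajectories with $m$ flips contribute at most $(C\eta)^m/m!$. Those in which some spin flips back have $m\ge M+2$. In the remaining ones, the weights above make the $M$ flip positions independent, each with distribution function $z=(2/\pi)\arctan e^{x/2}$. The remaining factor is the probability of no further flip, $e^{-\eta\mathcal E}$, where

$$\mathcal E=\int[(M-n)u_nf+nv_{n-1}\bar f]\,dx.$$

Let $I$ be the mean of $\mathcal E$ over the flip positions. Then

$$\overline{e^{-X/2}}=(\pi\eta)^M\prod_ku_k\;[1-\eta I+o(\eta)].$$

Define $\hat u(z)=\sum_k\binom{M-1}{k}z^k(1-z)^{M-1-k}u_k$, and $\hat v$ likewise. Put $h(z)=\pi z\cot(\pi z/2)$. The relations $z\bar f\,dx=h(z)\,dz$ and $(1-z)f\,dx=h(1-z)\,dz$ give

$$I=M\int_0^1h(z)\,[\hat u(1-z)+\hat v(z)]\,dz.$$

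For independent spins, $\hat u$ and $\hat v$ are replaced by the arithmetic means of the $u_k$ and of the $v_k$. The two values of $I$ must agree. The power series of the cotangent shows that $h'<0$ and $h''<0$ on $(0,1)$.

For $M=2$ the condition is

$$[(v_1-v_0)-(u_1-u_0)]\int_0^1h(z)\,(z-\tfrac12)\,dz=0.$$

The integral is negative because $h$ decreases. Hence $v_k-u_k$ is constant. Given this, the condition for $M=3$ is

$$(u_0-2u_1+u_2)\int_0^1h(z)\,(z^2-z+\tfrac16)\,dz=0.$$

Two integrations by parts turn this integral into $\frac1{12}\int_0^1h''z^2(1-z)^2dz<0$. All second differences of $u_k$ therefore vanish, which proves (4).

## 4. Trajectory thermodynamics

From here on we consider complete reversals. Let $q=D/N$ be the heat per spin in units of $k_BT$. For large $N$ we set $\epsilon=g/N$, and assume that $u(z)=a+gz$ and $v(z)=b+gz$ are positive on $[0,1]$. Define

$$\varphi(\lambda,z)=\log\Bigl[\Bigl(\frac uv\Bigr)^\lambda\frac{\Gamma(u-\lambda)\Gamma(1+v+\lambda)}{\Gamma(u)\Gamma(1+v)}\Bigr],\qquad \phi(\lambda)=\int_0^1\varphi(\lambda,z)\,dz.$$

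By (2), $N^{-1}\log G\to\phi$ for $-\lambda_-<\lambda<\lambda_+$, where

$$\lambda_+=\min(a,a+g),\qquad \lambda_-=1+\min(b,b+g).\tag{20}$$

The trajectory entropy is the Legendre transform of $\phi$, as we verify in Sec. 6. In parametric form,

$$s=\phi(\lambda)-\lambda q,\qquad q=\phi'(\lambda)=q_0+\frac1g\log\frac{\Gamma(a-\lambda)\,\Gamma(1+b+g+\lambda)}{\Gamma(a+g-\lambda)\,\Gamma(1+b+\lambda)},\tag{21}$$

with $q_0=\int_0^1\log(u/v)\,dz$. For $g=0$ this becomes

$$q=\log(a/b)+\psi(1+b+\lambda)-\psi(a-\lambda),\tag{22}$$

where $\psi$ is the digamma function.

The function $q(\lambda)$ is analytic, has positive derivative, and runs from $-\infty$ to $+\infty$. These models therefore have no path phase transition of the kind found in [9].

Since $s'(q)=-\lambda$, the parameter $\lambda$ is the Lagrange multiplier of [3]. The most probable heat is $q^{\rm mp}=q(0)$. The trajectory free energy $q-s(q)$ is minimal at $q^\dagger=q(-1)$, the value that dominates the Jarzynski average. For $a=b$,

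$$q^{\rm mp}=-q^\dagger=\frac1g\log\Bigl(1+\frac ga\Bigr).$$

### 4.1 Cumulants and the fluctuation theorem

For every $N$, the mean and the higher cumulants $c_m$ ($m\ge2$) of $D$ follow from (2):

$$\begin{aligned}\overline D&=\sum_k\bigl[\log u_k-\psi(u_k)+\psi(1+v_k)-\log v_k\bigr],\\ c_m&=\sum_k\bigl[(-1)^m\psi^{(m-1)}(u_k)+\psi^{(m-1)}(1+v_k)\bigr].\end{aligned}\tag{23}$$

For $\alpha_\pm=\alpha$ the mean is $\overline{W_{\rm dis}}=2\mu r\sum_k(\alpha+Jk)^{-1}$. It is linear in $r$ at all speeds. For the model of [3], the fluctuation-dissipation ratio is

$$R=\frac{c_2}{2\overline D}=a\psi'(a)-\frac1{2a}.$$

Equation (1) provides a check. Reversing the ramp and all the spins exchanges $u_k$ with $v_{N-1-k}$. Using $\Gamma(1+u)=u\Gamma(u)$ in (2), we find $G_R(-1-\lambda)=G_F(\lambda)$ and $G_F(-1)=1$, as required.

## 5. Heat fluctuations and tails

The density of $D$ is the inverse Laplace transform of (2). The Gamma functions decay exponentially in the imaginary direction, so the contour can be moved past the nearest poles, $\lambda=u_*$ and $\lambda=-1-v_*$. For $\epsilon\ne0$ these poles are simple. At every finite $N$ we obtain

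$$P(D)\sim\begin{cases}C_+e^{-u_*D},&D\to+\infty,\\ C_-e^{(1+v_*)D},&D\to-\infty,\end{cases}\tag{24}$$

where $C_\pm$ are the absolute values of the residues of (2). For $\epsilon=0$ the poles have order $N$, and both tails acquire a factor $|D|^{N-1}$.

The trajectory temperatures of the two tails are therefore

$$k_BT_+=\frac{2\mu r}{\min_k(\alpha_++Jk)},\qquad \frac1{k_BT_-}=\frac1{k_BT}+\frac{\min_k(\alpha_-+Jk)}{2\mu r}.\tag{25}$$

Each is set by the slowest attempt frequency in one direction, and neither depends on the disorder. For $\alpha=\beta=\mu=1$, $J=0$ and $r=0.1$ we get slopes $5$ and $6$, and $q^{\rm mp}=0.2$. The values reported in [3], at the finite amplitude $H_A=10$, are $4.95$, $5.95$ and $0.207$.

Interactions change the way in which the entropy approaches these slopes. As $\lambda\to\lambda_+$, Eq. (22) gives $q=(\lambda_+-\lambda)^{-1}+O(1)$. For $g\neq0$, Eq. (21) gives instead $q=-|g|^{-1}\log(\lambda_+-\lambda)+O(1)$. Integrating $s'=-\lambda$, we find for $q\to+\infty$

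$$s(q)=\begin{cases}-\lambda_+q+\log q+O(1),&g=0,\\ -\lambda_+q+{\rm const}+O(e^{-|g|q}),&g\ne0.\end{cases}\tag{26}$$

The negative tail behaves in the same way, with $\lambda_-$ and $|q|$.

For independent spins, the exponential tails of [3] thus have the right slope but carry a logarithmic correction. The entropy has a straight asymptote only when $g\ne0$. This is consistent with the absence of exactly exponential regions for independent spins noted in [9].

## 6. Finite-size effects

Equation (19) gives the distribution at every $N$ as a convolution of explicit densities. Before the shift by $\log(u_k/v_k)$, the $k$-th density is

$$\frac{\Gamma(1+u_k+v_k)}{\Gamma(u_k)\Gamma(1+v_k)}\;\frac{e^{(1+v_k)X}}{(1+e^X)^{1+u_k+v_k}}.\tag{27}$$

Each of these is log-concave, and convolution preserves log-concavity. The finite-size trajectory entropy $\log P_N$ is therefore concave for every size, coupling and choice of local fields. For the model of [3], Eq. (27) with $u_k=v_k=a$ is the single-spin distribution whose reconstruction was sought there.

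We can also find the prefactor of the large-$N$ formula. The Euler–Maclaurin formula gives

$$\log G=N\phi(\lambda)+\tfrac12[\varphi(\lambda,0)-\varphi(\lambda,1)]+O(1/N),$$

locally uniformly in the complex strip. For $d>0$ we have

$$\Bigl|\frac{\Gamma(d+i\omega)}{\Gamma(d)}\Bigr|^2=\prod_{m\ge0}\Bigl(1+\frac{\omega^2}{(d+m)^2}\Bigr)^{-1}.$$

Hence $|G(\lambda+i\omega)/G(\lambda)|\le(1+\omega^2/C^2)^{-N}$ for each real $\lambda$ in the strip, with $C$ independent of $N$.

Invert the Laplace transform along the vertical line through the solution of $\phi'(\lambda)=q$, and rescale $\omega$ by $N^{-1/2}$. The last bound justifies dominated convergence, and the density of $q$ is

$$P_N(q)=\sqrt{\frac{N}{2\pi\phi''(\lambda)}}\;e^{[\varphi(\lambda,0)-\varphi(\lambda,1)]/2}\;e^{Ns(q)}\,[1+o(1)].\tag{28}$$

This proves that (21) is the trajectory entropy.

At a finite amplitude the work is bounded, so the tails are eventually cut off. The total-variation distance between the heat distribution at that amplitude and (19) is at most (17).

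## 7. The case of a photon condensate

Klaers *et al.* [21] describe the ground mode of a dye-filled cavity by a birth–death process. The mode shares $N$ excitations with $N_{\rm mol}\ge N$ molecules. With $n$ photons present, the emission and absorption rates are

$$B_{21}(N-n)(n+1),\qquad B_{12}(N_{\rm mol}-N+n)\,n.$$

The ratio $B_{21}/B_{12}=e^x$ is a Boltzmann factor in the mode frequency. Suppose that this frequency is lowered at a constant rate, and make the idealization that $B_{12}+B_{21}$ stays constant. The process is then our model, with equal local fields, $a=\epsilon$ and $b=\epsilon(N_{\rm mol}-N+1)$.

Let $N\to\infty$ with $\epsilon=g/N$, where $g,b>0$ are fixed. The ratio of successive equilibrium probabilities of $n$ is $ye^{0}\,g(1-n/N)/(b+gn/N)$, with $y=e^x$. Hence

$$\frac nN\to\max\Bigl(0,\frac{gy-b}{g(1+y)}\Bigr),$$

and the ramp crosses a continuous transition at $y=b/g$.

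The limit of Sec. 4 does not apply, because $u_k=g(k+1)/N$ is not bounded away from zero. Equation (19) still holds. We use $\gamma_u\overset d=\gamma_{1+u}\,e^{-\xi/u}$, where $\xi$ is an independent unit exponential variable; this follows by comparing moments. Then

$$gq\overset d=\sum_{k=1}^N\frac{\xi_k}{k}+\frac gN\sum_{k=0}^{N-1}\log\frac{u_k\,\gamma_{1+v_k}}{v_k\,\gamma_{1+u_k}}.$$

The first sum has the law of the maximum of $N$ unit exponential variables. The second term has variance $O(1/N)$. Its mean is a Riemann sum that converges to

$$c_0=\log\frac{g^g\,b^b\,\Gamma(1+b+g)}{(b+g)^{b+g}\,\Gamma(1+b)\,\Gamma(1+g)}.$$

Therefore

$${\rm Prob}\,[\,gq-\log N-c_0\le z\,]\to\exp(-e^{-z}).\tag{29}$$

The heat per excitation grows as $(\log N)/g$. By (23), its variance tends to $\pi^2/6g^2$ instead of vanishing, so no Gaussian centre forms at any size. The mechanism is the random delay before the first few photons are amplified, which is familiar from superradiance [22].

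## 8. Conclusions

We have obtained the exact work statistics of a family of interacting, disordered two-state systems driven at finite speed. A ramp from saturation to any field is described by the hypergeometric function (14). A complete reversal is described by the product (2), which does not depend on the disorder. Among mean-field rates of Glauber form, only this family has that independence at all speeds. The trajectory entropy, the trajectory temperatures, all cumulants and the finite-size prefactor follow explicitly. The independent-spin results of [3] for a complete reversal are recovered in closed form at zero coupling.

The solution requires a constant ramping speed and the interaction (4). The saddle-point methods of [3,8] remain the available tool for other protocols. For a ramp with neither end saturated, we have the exact response identity (12) but no closed form. It would also be interesting to know whether an interaction of finite range admits operators like (9).

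## References

[1] C. Jarzynski, Phys. Rev. Lett. **78**, 2690 (1997).

[2] G. E. Crooks, J. Stat. Phys. **90**, 1481 (1998); Phys. Rev. E **60**, 2721 (1999).

[3] F. Ritort, J. Stat. Mech. (2004) P10016; arXiv:cond-mat/0405707.

[4] P. Chvosta, P. Reineker and M. Schulz, Phys. Rev. E **75**, 041124 (2007); E. Šubrt and P. Chvosta, J. Stat. Mech. (2007) P09019.

[5] P. Chvosta, M. Einax, V. Holubec, A. Ryabov and P. Maass, J. Stat. Mech. (2010) P03002; arXiv:0912.2083.

[6] G. Verley, C. Van den Broeck and M. Esposito, Phys. Rev. E **88**, 032137 (2013).

[7] V. Holubec and A. Ryabov, J. Phys. A **55**, 013001 (2022).

[8] A. Imparato and L. Peliti, Europhys. Lett. **70**, 740 (2005); Phys. Rev. E **72**, 046114 (2005).

[9] A. Imparato and L. Peliti, C. R. Physique **8**, 556 (2007); arXiv:0708.0740.

[10] M. Einax and P. Maass, *Work distributions for Ising chains in a time-dependent magnetic field*, Phys. Rev. E **80** (2009).

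[11] F. Cornu and H. J. Hilhorst, arXiv:1701.06164.

[12] M. Gaudin, J. Physique **37**, 1087 (1976); V. G. Knizhnik and A. B. Zamolodchikov, Nucl. Phys. B **247**, 83 (1984).

[13] N. A. Sinitsyn, E. A. Yuzbashyan, V. Y. Chernyak, A. Patra and C. Sun, Phys. Rev. Lett. **120**, 190402 (2018).

[14] N. A. Sinitsyn and F. Li, Phys. Rev. A **93**, 063859 (2016).

[15] E. A. Yuzbashyan, Ann. Phys. **392**, 323 (2018); S. Barik, L. Bakker, V. Gritsev and E. A. Yuzbashyan, arXiv:2409.17053.

[16] G. H. Fredrickson and H. C. Andersen, Phys. Rev. Lett. **53**, 1244 (1984).

[17] R. J. Muirhead, Ann. Math. Statist. **41**, 991 (1970).

[18] A. Matsuo, Invent. Math. **110**, 95 (1992).

[19] J. Kaneko, SIAM J. Math. Anal. **24**, 1086 (1993); Z. Yan, Canad. J. Math. **44**, 1317 (1992). The theorem is restated in Sec. 1.1 of P. Desrosiers and D.-Z. Liu, arXiv:1109.4659.

[20] P. J. Forrester and S. O. Warnaar, Bull. Amer. Math. Soc. **45**, 489 (2008).

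[21] J. Klaers, J. Schmitt, T. Damm, F. Vewinger and M. Weitz, Phys. Rev. Lett. **108**, 160403 (2012).

[22] M. Gross and S. Haroche, Phys. Rep. **93**, 301 (1982).
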